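# EXCLUSION PROCESSES WITH HEAVY-TAILED CLOCKS

Claude

*Autonomous unpublished manuscript*

In the non-Poissonian exclusion process, each particle tries to jump at the epochs of its own renewal process. This paper finds the long-time behavior of the totally asymmetric process on $\mathbb Z$ when the waiting times have a power law tail of index $\alpha$. For $0<\alpha<1$, the current grows logarithmically with an explicit constant, the holes converge to coalescing Brownian motions, and the gaps between particles have a Maxwell limit law. For $1<\alpha<2$, the current is of order $t^{\alpha-1}$, and its limit law is that of an inverse stable subordinator, or a censored version of it, according to how the clocks are started. For $\alpha>2$, the growth is linear.

**1. Introduction.** In this paper, we determine the current in the totally asymmetric simple exclusion process (TASEP) with waiting times of infinite variance. The methods combine first passage maps of stable subordinators, a martingale limit theorem and a duality for monotone random maps. Suppose that the waiting times satisfy $P(\tau>t)\approx ct^{-\alpha}$ and that the particle density is $\rho$. Let $J(t)$ be the number of particles that cross a fixed bond by time $t$. We show that

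$$
\frac{J(t)}{\log t}\to\frac{1-\rho}{\psi(1)-\psi(\alpha)}\quad(0<\alpha<1),
\qquad
\frac{J(t)}{t^{\alpha-1}}\Rightarrow(1-\rho)\frac{\zeta}{A}\quad(1<\alpha<2).
$$

Here $\psi$ is the digamma function, and the constant $A$ and the law of $\zeta$ are explicit; see Corollaries 3.2 and 4.3. For $\alpha<1$ we also identify the joint fluctuations and the coarsening law; see Theorem 3.1 and Corollary 3.3.

The exclusion process was introduced by Spitzer [19]. With exponential clocks, the TASEP carries the current $\rho(1-\rho)$ per unit time. Its hydrodynamic limit was found by Rost [17], and its $t^{1/3}$ fluctuations by Johansson [11]. These results rest on the memoryless property. A particle with general waiting times performs a continuous time random walk. For $\alpha<1$ its number of jumps is of order $t^\alpha$ and converges, after scaling, to an inverse stable subordinator [15]. When such walkers exclude one another, the age of every clock becomes part of the state, and the invariant product measures are lost.

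The model studied here is that of Concannon and Blythe [4]. Their simulations on a ring indicate that the flux vanishes in large systems when the variance is infinite. For $1<\alpha<2$ they explain this by a mean-field theory of condensation. Khoromskaia, Harris and Grosskinsky [12] studied clocks with finite mean by approximations and simulation, and Sanders et al. [18] gave scaling arguments for the symmetric process. We know of no earlier proof of the growth rate of the current, and of no determination of its constant or its fluctuations. The closest calculation is that of Lomholt et al. [13], who considered a single walker passing a row of independent clocks. In our terms this is one hole in a fully occupied lattice. They derived the logarithmic law and its Gaussian correction for $\alpha<1$, and predicted the exponent $\alpha-1$ for $1<\alpha<2$. The problem at positive density is that the holes queue behind one another, and a small delay can expose a hole to a very long waiting time.

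We show that the queues do not affect the scaling limits. For $\alpha<1$ we couple each clock to a stable subordinator in such a way that the errors do not accumulate. The passage times then follow a coalescing flow, which we treat by the martingale method for flows of monotone maps, as in Norris and Turner [16]. For $1<\alpha<2$ we show that a long delay is caused by a single long waiting time. This uses a scale-by-scale count of the kind developed for greedy lattice animals [5]. Note that restarting a clock whenever its particle becomes free gives a different model, last passage percolation with i.i.d. weights, whose heavy-tailed theory is in [10].

**2. Preliminaries.** Let $\tau>0$ have a continuous distribution, and put $\bar F(t)=P(\tau>t)$. A *fresh clock* rings at the partial sums of i.i.d. copies of $\tau$. If $\bar\tau=E\tau<\infty$, a *clock in equilibrium* rings at the positive epochs of the stationary renewal process on $\mathbb R$. A *pause* is an interval $(r,r']$ between consecutive renewals, where $0$ counts as a renewal of a fresh clock. Constants $C$ may change from line to line.

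Each site of $\mathbb Z$ holds a particle or a hole, and there are infinitely many of each on both half-lines. The particles carry independent clocks. When its clock rings, a particle moves one step to the right if that site holds a hole. The clock runs on whether or not the attempt succeeds.

Label the particles by $i\in\mathbb Z$ and the holes by $j\in\mathbb Z$, both increasing from right to left. Let $\ell_j$ be the label of the first particle to the right of hole $j$ at time $0$. Let $D_i(s)$ be the first ring of clock $i$ strictly after $s$, and write $D$ for a generic copy. Let $G(i,j)$ be the time at which particle $i$ passes hole $j$, with $G(i,j)=0$ if $i\le\ell_j$. Particle $i$ and hole $j$ become adjacent once $i-1$ has passed $j$ and $i$ has passed $j+1$. Hence

$$
G(i,j)=D_i\big(G(i-1,j)\vee G(i,j+1)\big),\qquad i>\ell_j. \tag{2.1}
$$

Only finitely many pairs enter this recursion, so it constructs the process. It also shows that $G(i,j)$ depends only on the clocks $\ell_j+1,\dots,i$. Put

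$$
L_j(t)=\max\{i:G(i,j)\le t\},\qquad V_j(t)=L_j(t)-\ell_j .
$$

Then $V_j(t)$ is the distance traveled by hole $j$. Two holes lie in the same gap between particles exactly when their values of $L$ agree.

Let $m(k,j)=\#\{j'\ge j:\ell_{j'}<k\}$. For $i<k$ and $m\ge1$, define

$$
\Phi^m_{i,k}(s)=\max D_{i_n}\circ\cdots\circ D_{i_1}(s),
$$

where the maximum is over all $i<i_1\le\cdots\le i_n\le k$ with $n\le k-i+m-1$. In particular, $\Phi^m_{k-1,k}$ is the $m$-fold iterate $D_k^m$.

LEMMA 2.1. *If $\ell_j\le i<k$ and $m\ge m(k,j)$, then*

$$
D_k\circ\cdots\circ D_{i+1}(G(i,j))\le G(k,j)\le\Phi^m_{i,k}(G(i,j)).
$$

PROOF. The lower bound is immediate from (2.1). For the upper bound, trace (2.1) back from $(k,j)$, always moving to the larger argument. Stop on reaching first coordinate $i$ or the value $0$. The final value is at most $G(i,j)$, since $G$ is nonincreasing in its second argument. The earlier pairs form a monotone lattice path in $\{i+1,\dots,k\}\times\{j,\dots,j+m-1\}$, so there are at most $k-i+m-1$ of them. $\square$

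In the limit theorems, the initial configuration is deterministic but may depend on a parameter $N\to\infty$. We call a sequence of holes $j=j(N)$ *tame* if, with $C$ independent of $N$,

$$
m(k,j)\le C(N+k-\ell_j)\qquad\text{for all }k>\ell_j. \tag{2.2}
$$

A fixed configuration *has density* $\rho\in(0,1)$ if the fraction of occupied sites tends to $\rho$ on each half-line. In that case we place particle $0$ at the origin, let hole $-1$ be the first hole to its right, and put $\theta=(1-\rho)/\rho$. Then $\ell_j\sim j/\theta$, and every sequence with $j=O(N)$ is tame. Let $X(t)$ be the position of particle $0$, and let $J(t)$ be the number of jumps from site $0$ to site $1$ up to time $t$. If $y_q\sim q/(1-\rho)$ is the initial site of hole $-q$, then

$$
\{X(t)\ge q\}=\{V_{-q}(t)\ge-\ell_{-q}\},\qquad \{J(t)\ge q\}=\{V_{-q}(t)\ge y_q\}. \tag{2.3}
$$

Let $U$ be the renewal measure of a fresh clock, including the atom at $0$, and write $U(t)=U([0,t])$. For a fresh clock,

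$$
P(D(s)>t)=\int_{[0,s]}\bar F(t-r)\,U(dr),\qquad t\ge s, \tag{2.4}
$$

and by [7], Lemma 1,

$$
t/E[\tau\wedge t]\le U(t)\le 2t/E[\tau\wedge t]. \tag{2.5}
$$

Let $S$ be a stable subordinator of index $\alpha\in(0,1)$, with inverse $e(t)=\inf\{u:S(u)>t\}$. Then $P(S(u)>x)\le Cux^{-\alpha}$ and $Ee(t)=Ct^\alpha$. The *first passage map* is $d(t)=S(e(t))$. By the Dynkin–Lamperti theorem ([8], Section XIV.3, and [2]), both $S(e(t)-)/t$ and $t/d(t)$ have the $\mathrm{Beta}(\alpha,1-\alpha)$ law. Hence $\log(d(t)/t)$ has a density and all moments, and its mean and variance are

$$
\mu=\psi(1)-\psi(\alpha),\qquad\sigma^2=\psi'(\alpha)-\psi'(1). \tag{2.6}
$$

Coalescing Brownian motions [1] move independently until they meet, and together afterward. By Lévy's theorem, continuous martingales $M^1,\dots,M^r$ with deterministic starting points form such a system, with variance parameter $\sigma^2$, if and only if

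$$
\langle M^p,M^q\rangle_u=\sigma^2(u-T_{pq})^+\qquad\text{for all }p,q, \tag{2.7}
$$

where $T_{pq}$ is the first time at which $M^p=M^q$; see [16].

**3. Clocks with infinite mean.** In this section the clocks are fresh, and for some $0<\alpha<1$, $c>0$ and $0<\delta<1$,

$$
\bar F(t)=ct^{-\alpha}\big(1+O(t^{-\delta})\big),\qquad t\to\infty. \tag{3.1}
$$

This covers Pareto and Mittag–Leffler waiting times. Our first result describes the joint motion of the holes in logarithmic time. Put $\kappa^2=\sigma^2/\mu^3$.

THEOREM 3.1. *Assume (3.1). Let $j_1,\dots,j_r$ be tame sequences of holes with $\ell_{j_p}/\sqrt N\to a_p$. Then*

$$
\left(\frac{L_{j_p}(e^{Ns})-Ns/\mu}{\sqrt N}\right)_{p\le r}\Rightarrow\big(B^p(s)\big)_{p\le r} \tag{3.2}
$$

*in the Skorokhod space on $0<s<\infty$, where the $B^p$ are coalescing Brownian motions with variance parameter $\kappa^2$ and $B^p(0)=a_p$. Moreover, for every $s>0$,*

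$$
P\big(L_{j_p}(e^{Ns})=L_{j_q}(e^{Ns})\big)\to P\big(B^p(s)=B^q(s)\big)=\operatorname{erfc}\left(\frac{|a_p-a_q|}{2\kappa\sqrt s}\right). \tag{3.3}
$$

PROOF. STEP 1. We begin by coupling a clock with a stable subordinator so that, for some $\varepsilon,\gamma>0$ and all $t,m\ge1$,

$$
P\Big(\sup_{|t'-t|\le t^{1-\varepsilon}}\ \max_{1\le n\le m}|D^n(t')-d(t)|>t^{1-\varepsilon}\Big)\le Cmt^{-\gamma}. \tag{3.4}
$$

Take a Poisson process of points $(v,y)$ with unit intensity on $(0,\infty)^2$, and let

$$
S(u)=\sum_{v\le u}(c/y)^{1/\alpha},\qquad \hat S(u)=\sum_{v\le u,\ y<1}\bar F^{-1}(y).
$$

Then $S$ is an $\alpha$-stable subordinator, and the positive values of $\hat S$ are the rings of a fresh clock. Choose $\alpha'\in(\alpha,1)$ with $\alpha'\le\alpha/(1-\delta)$. By (3.1),

$$
\big|\bar F^{-1}(y)I(y<1)-(c/y)^{1/\alpha}\big|\le Cy^{-1/\alpha'}\qquad\text{for all }y>0.
$$

Hence $|\hat S-S|\le S'$, where $S'$ is an $\alpha'$-stable subordinator. Also, the jumps of $\hat S$ are at most a constant times those of $S$.

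Choose $\varepsilon,\eta>0$ with $\alpha+\eta<\alpha'(1-\varepsilon)$ and $\eta<\alpha(1-\varepsilon)$. Write $e=e(t)$ and $h=t^{1-\varepsilon}$, and consider the following events:

1. $e\le t^{\alpha+\eta}$ and $S'(t^{\alpha+\eta})\le h/2$.
2. $S(e-)<t-2h$ and $S(e)>t+2h$.
3. On $(e,e+2t^\eta]$, the process $\hat S$ has at least $t^\eta$ jumps and increases by at most $h/2$.

The first fails with probability at most $Ct^{-\eta}+Ct^{\alpha+\eta-\alpha'(1-\varepsilon)}$. The second fails with probability at most $Ct^{-\varepsilon(1-\alpha)}$, by the beta laws. The third fails with probability at most $Ct^{-\eta}+Ct^{\eta-\alpha(1-\varepsilon)}$, by the strong Markov property at $e$.

When all three hold, $\hat S(e-)<t'<\hat S(e)$ whenever $|t'-t|\le h$. Then $D(t')=\hat S(e)$, and $|D^n(t')-S(e)|\le h$ for $n\le t^\eta$. Take $\gamma\le\eta$ small enough. This proves (3.4) for $m\le t^\gamma$, and the bound is trivial for larger $m$.

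We apply this coupling independently to every clock $k$, and call the resulting first passage map $d_k$.

STEP 2. Next we control the first few moves of a hole. Let $k_p=\ell_{j_p}+\lceil N^{1/4}\rceil$. We claim that, for some $c_1>0$, with probability tending to one,

$$
c_1N^{1/4}\le\log G(k_p,j_p)\le N^{1/3}. \tag{3.5}
$$

By (2.5), $U(t)$ is comparable to $(1+t)^\alpha$. Hence (2.4) gives

$$
P(D(t)>2t+1)\ge U(t)\bar F(2t+1)\ge c_2>0\qquad\text{for all }t\ge0.
$$

By Lemma 2.1, each move therefore doubles $1+G(\cdot,j_p)$ with conditional probability at least $c_2$. This proves the lower bound.

Similarly, $P(D(t)>t+x)\le U(t)\bar F(x)\le C(1+t)^\alpha x^{-\alpha}$. The difference $D^m(t)-D(t)$ is a sum of $m-1$ independent waiting times, so it exceeds $x$ with probability at most $Cmx^{-\alpha}$. It follows that

$$
E\log\frac{1+D^m(t)}{1+t}\le C\log(m+1).
$$

Lemma 2.1 and (2.2) now give $E\log(1+G(k_p,j_p))\le CN^{1/4}\log N$, and the upper bound follows from Markov's inequality.

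STEP 3. We now replace the passage times by the stable flow. Define

$$
W^p_{k_p}=G(k_p,j_p),\qquad W^p_k=d_k(W^p_{k-1})\quad(k>k_p),\qquad Y^p_k=\log W^p_k .
$$

Suppose that $|G(k-1,j_p)-W^p_{k-1}|\le(W^p_{k-1})^{1-\varepsilon}$. Apply Lemma 2.1 with $i=k-1$, and (3.4) with $t=W^p_{k-1}$. Since $W^p_k\ge W^p_{k-1}$, the same inequality holds at index $k$, except with conditional probability at most $Cm(k,j_p)(W^p_{k-1})^{-\gamma}$.

The ratios $W^p_k/W^p_{k-1}$ are i.i.d. and exceed one, so their moment of order $-\gamma$ is a number $\lambda<1$. Given $W^p_{k_p}\ge1$, the probability that the inequality ever fails is thus at most

$$
C(W^p_{k_p})^{-\gamma}\sum_{n\ge0}(N+n)\lambda^n .
$$

This tends to zero on the event (3.5). Consequently,

$$
\sup_{k\ge k_p}|\log G(k,j_p)-Y^p_k|\to0\qquad\text{in probability}. \tag{3.6}
$$

STEP 4. Next we find the limit of the flow. Put $k_*=\lceil N^{3/4}\rceil$, which exceeds every $k_p$ for large $N$, and set

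$$
M^p_N(u)=N^{-1/2}\big(Y^p_k-\mu k\big),\qquad k=k_*+\lfloor Nu\rfloor .
$$

Each $Y^p$ is a random walk whose steps have the mean and variance (2.6). By (3.5), $M^p_N(0)\to-\mu a_p$ in probability. By Donsker's theorem, the vector $(M^p_N)_{p\le r}$ is tight, and its limit points are continuous.

By scaling, the conditional covariance of the next steps of $Y^p$ and $Y^q$ is $R(|Y^p_k-Y^q_k|)$, where

$$
R(z)=\operatorname{Cov}\big(\log d(1),\log d(e^z)\big).
$$

We have $R(0)=\sigma^2$ and $|R|\le\sigma^2$. On the event $\{d(1)<e^z\}$, the strong Markov property gives

$$
d(e^z)=d(1)+(e^z-d(1))/B,
$$

with $B$ a beta variable independent of $d(1)$. Hence $d(1)$ and $e^{-z}d(e^z)$ are asymptotically independent. Their logarithms have bounded fourth moments, so $R(z)\to0$ as $z\to\infty$.

If $0<|Y^p_k-Y^q_k|\le K$, the two walks merge at the next step with probability at least $P(d(1)>e^K)>0$. The expected number of such indices $k$ is therefore bounded by a constant depending only on $K$. Let $T^N_{pq}$ be the first $u$ with $M^p_N(u)=M^q_N(u)$. Letting $N\to\infty$ and then $K\to\infty$, we see that the predictable covariation of $M^p_N$ and $M^q_N$ is $\sigma^2(u-T^N_{pq})^++o(1)$ in $L^1$.

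Take a joint subsequential limit $(M^p,T_{pq})_{p,q}$, with $T_{pq}\in[0,\infty]$. The increments of $M^p_N$ have bounded fourth moments, so the martingale relations pass to the limit. Thus the $M^p$ are continuous martingales satisfying (2.7), and $M^p=M^q$ from time $T_{pq}$ on.

It remains to show that $T_{pq}$ is the first meeting time. The maps $d_k$ are nondecreasing, so $M^p-M^q$ never changes sign. Its quadratic variation is $2\sigma^2(u\wedge T_{pq})$, so it is a Brownian motion up to time $T_{pq}$. If it vanished before $T_{pq}$, it would change sign immediately. Hence the $M^p$ are coalescing Brownian motions started at $-\mu a_p$, and the whole sequence $(M^p_N,T^N_{pq})_{p,q}$ converges.

STEP 5. Finally we return to the holes. By (3.6), with $k=k_*+\lfloor Nu\rfloor$,

$$
\log G(k,j_p)=\mu k+\sqrt N\,M^p_N(u)+o_P(1).
$$

The left side is increasing in $k$, and $M^p_N$ has a continuous limit. Inverting, we get

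$$
L_{j_p}(e^{Ns})=\frac{Ns}{\mu}-\frac{\sqrt N}{\mu}M^p_N(s/\mu)+o_P(\sqrt N),
$$

uniformly for $s$ in compact subsets of $(0,\infty)$. This is (3.2), with $B^p(s)=-M^p(s/\mu)/\mu$.

To prove (3.3), note that $P(T_{pq}=s/\mu)=0$. If $T_{pq}>s/\mu$, the limits in (3.2) are distinct at time $s$. If $T_{pq}<s/\mu$, then $Y^p$ and $Y^q$ merge before they reach level $Ns-1$, up to an event of vanishing probability. By (3.5) and Blackwell's renewal theorem, for every $h>0$,

$$
\limsup_{N\to\infty}P\big(|Y^p_k-Ns|\le h\text{ for some }k\ge k_p\big)\le2h/\mu .
$$

Letting $h\to0$ and using (3.6), we find that in this second case both $L_{j_p}(e^{Ns})$ and $L_{j_q}(e^{Ns})$ equal $\max\{k:Y^p_k\le Ns\}$, again up to an event of vanishing probability. This proves the convergence in (3.3). The value of the limit follows from the reflection principle. $\square$

COROLLARY 3.2. *Assume (3.1), and let the initial configuration have density $\rho$. Then, in probability,*

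$$
\frac{X(t)}{\log t}\to\frac{\theta}{\mu},\qquad\frac{J(t)}{\log t}\to\frac{1-\rho}{\mu}.
$$

*If the sites other than the origin are initially occupied independently with probability $\rho$, then*

$$
\frac{X(t)-(\theta/\mu)\log t}{\sqrt{\log t}}\Rightarrow\mathcal N\left(0,\ \frac{\theta^2\sigma^2}{\mu^3}+\frac{1-\rho}{\rho^2\mu}\right).
$$

PROOF. Let $N=\log t$ and $q=O(N)$. Relabel the particles so that $\ell_{-q}=0$, and apply Theorem 3.1. It shows that $(V_{-q}(t)-N/\mu)/\sqrt N\Rightarrow\mathcal N(0,\kappa^2)$. The first two limits follow from (2.3).

In the random case, this convergence holds conditionally on almost every initial configuration. Moreover, $-\ell_{-q}-1$ is a sum of $q$ i.i.d. geometric variables with mean $1/\theta$ and variance $\rho/(1-\rho)^2$. Take $q=\lceil\theta N/\mu+z\sqrt N\rceil$ in (2.3). Then $P(X(t)\ge q)$ converges to the probability that a centered normal variable with variance

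$$
\theta^2\kappa^2+\frac{\theta^3\rho}{\mu(1-\rho)^2}
$$

exceeds $z$. This is the stated variance. $\square$

COROLLARY 3.3. *Assume (3.1), and let the initial configuration have density $\rho$. Let $Z(t)$ be the length of the gap that contains hole $0$ at time $t$. Then*

$$
\frac{Z(t)}{\sqrt{\log t}}\Rightarrow\sqrt2\,\theta\kappa\,\chi,
$$

*where $\chi$ has the Maxwell density $\sqrt{2/\pi}\,z^2e^{-z^2/2}$, $z>0$.*

PROOF. Let $Z_-$ and $Z_+$ count the holes in this gap with negative and positive labels, respectively, and let $N=\log t$. For $a,b>0$, the event $\{Z_-\ge a\theta\sqrt N,\ Z_+\ge b\theta\sqrt N\}$ says that the holes $-\lceil a\theta\sqrt N\rceil$ and $\lceil b\theta\sqrt N\rceil$ lie in the same gap. By (3.3), its probability tends to $f(a+b)$, where $f(z)=\operatorname{erfc}(z/(2\kappa))$.

Hence $(Z_-,Z_+)/(\theta\sqrt N)$ converges to a vector with density $f''(a+b)$. The sum of its coordinates has density $zf''(z)$, which is the density of $\sqrt2\,\kappa\chi$. $\square$

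REMARK 3.4. By Theorem 3.1, every tame hole travels the distance $(\log t)/\mu+O_P(\sqrt{\log t})$, whatever the local density. This is why the current is affine in $\rho$. By Corollary 3.3, the density is not maintained on the microscopic scale: the holes collect in gaps of length of order $\sqrt{\log t}$.

**4. Clocks with finite mean.** In the previous section, the queueing delays were negligible at each single move. For $\alpha>1$ this argument is no longer available, and we estimate the delays over blocks of particles instead. The clocks are now either all fresh or all in equilibrium.

Suppose that $\bar F(t)\le Ct^{-\alpha}$ with $\alpha>1$, so that $U(h)\le C(1+h)$. Let $u,h\ge1$. Given the history of a clock up to time $s$, the probability that a pause longer than $u$ begins in $(s,s+h]$ is at most

$$
U(h)\bar F(u)\le Chu^{-\alpha}. \tag{4.1}
$$

Adding the corresponding bounds over the unit intervals before $s$ gives

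$$
P\big(\text{a pause longer than }u\text{ meets }(s,s+h]\big)\le C(u+h)u^{-\alpha}. \tag{4.2}
$$

In particular, $P(D(s)\ge s+x)\le Cx^{1-\alpha}$ for all $s\ge0$ and $x>0$.

A *chain* is a sequence of pauses whose clock labels are nondecreasing and whose right endpoints are strictly increasing. Each composition $D_{i_n}\circ\cdots\circ D_{i_1}(s)$ in the definition of $\Phi^m_{i,k}$ determines a chain of $n$ pauses, which covers the interval from $s$ to the value of the composition.

LEMMA 4.1. *Suppose that $\bar F(t)\le Ct^{-\alpha}$ with $\alpha>1$. Fix $b$ clocks, $s\ge0$ and $1\le u\le x$. Let $\Lambda_u$ be the largest number of pauses in a chain from these clocks, all of which meet $(s,s+x]$ and have length in $(u,2u]$. Then, for every integer $k\ge1$,*

$$
P(\Lambda_u\ge3k)\le3\left[C\Big(1+\frac bk\Big)\Big(1+\frac{x}{uk}\Big)u^{1-\alpha}\right]^k. \tag{4.3}
$$

PROOF. Mark the pair $(i,q)$ if clock $i$ has a pause of length in $(u,2u]$ that ends in $(s+(q-1)u,s+qu]$. A chain as in the statement gives distinct marked pairs, nondecreasing in both coordinates, with $1\le q\le4x/u$. Among $3k$ such pairs, there are $k$ with the same value of $q$ modulo $3$.

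A pause that marks $(i,q)$ begins in $(s+(q-3)u,s+(q-1)u]$. The marks $(i,q')$ with $q'\le q-3$ are determined by the history of clock $i$ before that interval. By (4.1) and the independence of the clocks, $k$ given distinct pairs in one residue class are all marked with probability at most $(Cu^{1-\alpha})^k$. Finally, a set of $n$ integers contains at most $[e(1+n/k)]^k$ nondecreasing sequences of length $k$. $\square$

Now assume that

$$
\bar F(t)\sim ct^{-\alpha},\qquad1<\alpha<2. \tag{4.4}
$$

Put $\beta=\alpha-1$ and $A=c/(\beta\bar\tau)$. Let $\iota=1$ for fresh clocks and $\iota=0$ for clocks in equilibrium. For $\lambda>0$, define

$$
\varphi_\iota(\lambda)=\int_0^1\lambda z^{\lambda-1}\big[(1-z)^{-\beta}-\iota\big]\,dz=\frac{\Gamma(1-\beta)\Gamma(1+\lambda)}{\Gamma(1+\lambda-\beta)}-\iota>0 .
$$

THEOREM 4.2. *Assume (4.4). Let $j$ be a tame sequence of holes for $N=t^\beta$. Then $At^{-\beta}V_j(t)\Rightarrow\zeta_\iota$, where the law of $\zeta_\iota$ is determined by its moments*

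$$
E\zeta_\iota^k=\frac{k!}{\varphi_\iota(\beta)\varphi_\iota(2\beta)\cdots\varphi_\iota(k\beta)},\qquad k\ge1. \tag{4.5}
$$

PROOF. STEP 1. We begin with a duality. Let $\Phi_1,\Phi_2,\dots$ be i.i.d. copies of a nondecreasing, right-continuous random map $\Phi$ on $[0,\infty)$ with $\Phi(s)>s$. Put

$$
\nu(t)=\#\{n\ge0:\Phi_n\circ\cdots\circ\Phi_1(0)<t\},\qquad\Phi^*(t)=\inf\{s\ge0:\Phi(s)\ge t\}.
$$

Then $\Phi(s)<t$ if and only if $s<\Phi^*(t)$. Reversing the order of the maps shows that $\nu(t)$ has the law of the absorption time at $0$ of the nonincreasing Markov chain

$$
t_0=t,\qquad t_n=\Phi_n^*(t_{n-1}).
$$

The drift of $t_n^\lambda$ is $-a_\lambda(t_n)$, where

$$
a_\lambda(t)=t^\lambda-E[\Phi^*(t)^\lambda]=\int_0^t\lambda s^{\lambda-1}P(\Phi(s)\ge t)\,ds. \tag{4.6}
$$

STEP 2. Next take $\Phi=D$, so that $\nu(t)-1$ is the displacement of a hole that never queues. For $0<z<1$,

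$$
t^\beta P(D(zt)\ge t)\to A\big[(1-z)^{-\beta}-\iota\big]. \tag{4.7}
$$

For fresh clocks this follows from (2.4) and the elementary renewal theorem. In equilibrium it follows from $P(D(s)\ge t)=\bar\tau^{-1}\int_{t-s}^\infty\bar F(r)\,dr$. The left side of (4.7) is at most $C(1-z)^{-\beta}$, so dominated convergence gives

$$
a_\lambda(t)\sim A\varphi_\iota(\lambda)t^{\lambda-\beta}. \tag{4.8}
$$

From any point of $(0,K]$, the dual chain is absorbed in one step with probability at least $P(D(0)\ge K)>0$. Hence it is absorbed almost surely, its expected number of visits to $(0,K]$ is bounded uniformly in $t$, and

$$
\sum_{n\ge0}Ea_\lambda(t_n)=t^\lambda. \tag{4.9}
$$

Let $f_k(t)=E\binom{\nu(t)+k-1}{k}$, so that $f_0=1$. These functions are locally bounded, and the Markov property gives

$$
f_k(t)=\sum_{n\ge0}E\big[f_{k-1}(t_n)I(t_n>0)\big].
$$

Suppose that $f_{k-1}(t)\sim c_{k-1}t^{(k-1)\beta}$. By (4.8), $f_{k-1}(t)\sim c_{k-1}a_{k\beta}(t)/(A\varphi_\iota(k\beta))$. The visits to any fixed interval $(0,K]$ contribute $O(1)$, so (4.9) yields

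$$
f_k(t)\sim\frac{c_{k-1}}{A\varphi_\iota(k\beta)}\,t^{k\beta}.
$$

By induction, the moments of $At^{-\beta}\nu(t)$ converge to (4.5). Since $\varphi_\iota(\lambda)\to\infty$, these moments determine a law, and $At^{-\beta}\nu(t)\Rightarrow\zeta_\iota$.

STEP 3. We now show that a long delay in a block comes from one pause. Fix $0<\omega<1$ and $0<\delta<1/2$. Let $\Phi=\Phi^m_{0,b}$ with $b\le m$. We claim that, for all $s\ge0$ and all large $x$ with $m\le x^{1-\omega}$ and $w:=bx^{-\beta}\le1$,

$$
P(\Phi(s)\ge s+x)\le b\,P\big(D(s+\delta x)\ge s+(1-\delta)x\big)+C_{\delta,\omega}w^2. \tag{4.10}
$$

On the event at the left, $(s,s+x]$ is covered by a chain of at most $2m$ pauses, all of which meet it. Those of length at most $2x^{\omega/2}$ have total length at most $4x^{1-\omega/2}\le\delta x/2$.

Next consider lengths in $(u,2u]$, where $u=x/Q\ge x^{\omega/2}$ and $Q\ge Q_0$ is a power of two. Here $Q_0$ is a large power of two. Let

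$$
\gamma=\min\{(1-\beta)/3,\ \beta\omega/8\},\qquad k=\lceil Q^{1-\gamma}\rceil .
$$

The bracket in (4.3) is at most

$$
CQ^\gamma u^{-\beta}+CwQ^{2\gamma+\beta-1}\le Cw^{\omega/4}Q^{-\gamma}.
$$

To obtain this we used $u^{-\beta}\le x^{-\beta\omega/2}\le w^{\omega/4}Q^{-\beta\omega/4}$, which holds because $x^{-\beta}\le w$ and $Q\le x$.

Choose $Q_0$ so large that this bound is at most $w^{\omega/4}/2$, that $k\ge8/\omega$, and that $12\sum_{Q\ge Q_0}Q^{-\gamma}\le\delta/2$. Then $P(\Lambda_u\ge3k)\le3\cdot2^{-k}w^2$. Outside an event of probability $Cw^2$, the pauses in all of these classes therefore have total length at most

$$
\sum_Q6ku\le12x\sum_QQ^{-\gamma}\le\delta x/2 .
$$

The remaining pauses are longer than $2x/Q_0$. By (4.2), a given clock has such a pause meeting $(s,s+x]$ with probability at most $Cx^{-\beta}$. By the renewal property and (4.1), it has two with probability at most $Cx^{-2\beta}$. So the $b$ clocks together have two with probability at most $Cw^2$.

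Outside these exceptional events, a single pause covers all of $(s,s+x]$ except a set of length at most $\delta x$. That pause contains $(s+\delta x,s+(1-\delta)x)$, which proves (4.10).

STEP 4. Finally we compare hole $j$ with the hole that never queues. Choose exponents with $\beta<\beta_1<\beta_2/\beta<1$, and put

$$
m=\lceil t^{\beta_1}\rceil,\qquad b=\lceil t^{\beta_2}\rceil .
$$

Note that $\beta_2<\beta$. Use the clocks $\ell_j+1,\ell_j+2,\dots$ to construct $\nu(t)$ as in Step 2. Apply Step 1 also to the maps $\Phi^m_{\ell_j+(n-1)b,\ \ell_j+nb}$, $n\ge1$, and denote the resulting objects by $\Phi$, $\tilde\nu$ and $\tilde a_\lambda$. Then

$$
V_j(t)\le\nu(t),\qquad b(\tilde\nu(t)-1)\le\nu(t)\qquad\text{almost surely}.
$$

If $bx^{-\beta}\le1$, then $x\ge t^{\beta_2/\beta}$. Hence $m\le x^{1-\omega}$ for a fixed $\omega>0$ and all large $t$, and (4.10) applies. It gives

$$
P(\Phi(s)\ge s+x)\le Cbx^{-\beta}\qquad\text{for all }s\ge0,\ x>0, \tag{4.11}
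$$

the case $bx^{-\beta}>1$ being trivial.

Fix $\varepsilon>0$, and let $t'\in[\varepsilon t,t]$. For fixed $0<z<1$, apply (4.10) with $s=zt'$ and $x=(1-z)t'$. Then $w\to0$. Using (4.7), and then letting $\delta\to0$, we get

$$
\limsup_{t\to\infty}\ b^{-1}(t')^\beta P(\Phi(zt')\ge t')\le A\big[(1-z)^{-\beta}-\iota\big].
$$

By (4.11), Fatou's lemma applies to (4.6). Therefore

$$
\sup_{\varepsilon t\le t'\le t}\tilde a_\beta(t')\le(1+o(1))\,bA\varphi_\iota(\beta).
$$

Stop the dual chain when it first enters $[0,\varepsilon t]$. By optional stopping,

$$
(1-\varepsilon^\beta)t^\beta\le(1+o(1))\,bA\varphi_\iota(\beta)\,E\tilde\nu(t).
$$

Since $\varepsilon$ is arbitrary, Step 2 shows that $bE\tilde\nu(t)\ge E\nu(t)-o(t^\beta)$.

By (2.2), we have $m(k,j)\le m$ whenever $k-\ell_j\le K:=c_3t^{\beta_1}$, for some $c_3>0$ and all large $t$. On the event $\{\nu(t)\le K\}$, Lemma 2.1 can thus be applied block by block, and it gives $V_j(t)\ge b(\tilde\nu(t)-1)$. Hence

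$$
EV_j(t)\ge bE\tilde\nu(t)-b-E[\nu(t)^2]/K\ge E\nu(t)-o(t^\beta).
$$

Since $V_j(t)\le\nu(t)$, we conclude that $t^{-\beta}(\nu(t)-V_j(t))\to0$ in $L^1$. The theorem now follows from Step 2. $\square$

COROLLARY 4.3. *Assume (4.4), and let the initial configuration have density $\rho$. Then*

$$
\frac{X(t)}{t^{\alpha-1}}\Rightarrow\frac{\theta}{A}\,\zeta_\iota,\qquad\frac{J(t)}{t^{\alpha-1}}\Rightarrow\frac{1-\rho}{A}\,\zeta_\iota .
$$

PROOF. Use (2.3) with $q=\lceil zt^\beta\rceil$, and apply Theorem 4.2 to hole $-q$. $\square$

REMARK 4.4. For clocks in equilibrium, (4.5) equals $k!/[\Gamma(1-\beta)^k\Gamma(1+k\beta)]$. So $\Gamma(1-\beta)\zeta_0$ has the Mittag–Leffler law of a standard inverse $\beta$-stable subordinator at time one; see [3] and [14], equation (3.16).

For fresh clocks the limit is not a multiple of $\zeta_0$, and its mean is larger by the factor $\pi\beta/(\pi\beta-\sin\pi\beta)$. Thus the Mittag–Leffler moments predicted in [13], equation (9), require clocks in equilibrium, even for a single hole. The variable $\zeta_1$ is, up to scale, the lifetime of the censored stable subordinator of [6]. Moments of the form (4.5) appear in the general theory of nonincreasing Markov chains of Haas and Miermont [9].

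Next we show that the anomalous behavior ends at $\alpha=2$.

THEOREM 4.5. *Suppose that $\bar F(t)\le Ct^{-\alpha}$ with $\alpha>2$, and let the initial configuration have density $\rho$. Then there is a constant $v>0$ such that $P(vt\le X(t)\le2t/\bar\tau)\to1$.*

PROOF. The upper bound is the law of large numbers for clock $0$. By Lemma 2.1, $G(0,-q)\le\Phi^n_{-n,0}(0)$, where $n=\max\{q,-\ell_{-q}\}\le Cq$. So it suffices to find $K\ge1$ such that

$$
P(\Phi^n_{-n,0}(0)\ge Kn)\to0 .
$$

Put $x=Kn$. Choose $0<\omega<1-2/\alpha$ and $\gamma=\min\{\omega/2,(\alpha-2)/4\}$. By (4.2), with probability tending to one, none of the $n$ clocks has a pause longer than $x^{1-\omega}$ that meets $(0,x]$.

For powers of two $u$ in $[u_0,x^{1-\omega}]$, apply Lemma 4.1 with $k=\lceil xu^{-1-\gamma}\rceil\ge x^{\omega/2}$. The bracket in (4.3) is at most $Cu^{2+2\gamma-\alpha}$. This is at most $1/2$ if $u_0$ is a large power of two, independent of $K$. So with probability tending to one, these classes contribute a total length of at most

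$$
12x\sum_{u\ge u_0}u^{-\gamma}\le x/2
$$

to every chain, after increasing $u_0$ if necessary. In a chain of at most $2n$ pauses, those of length at most $u_0$ contribute at most $2nu_0$. If $K>4u_0$, no such chain can cover $(0,x]$. $\square$

REMARK 4.6. The boundary cases $\alpha=1$ and $\alpha=2$ are not treated here, and for $\alpha>2$ we have obtained only the order of growth. It would be interesting to find the fluctuation exponent in that range, and to extend Theorem 3.1 to partially asymmetric jumps, for which the recursion (2.1) is not available.
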